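# Enveloping algebras of Lie algebroids, and their twists, as quotients of classical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lie algebroid with solvable isotropy Lie algebras on an affine variety, over an uncountable algebraically closed field of characteristic zero. We construct a Dixmier map from the dual bundle $L^*$ onto the primitive spectrum of the enveloping algebra $U(L)$, and prove that it is a topological quotient map whose fibers are the symplectic cores. The prime spectrum of $U(L)$ is homeomorphic to the Poisson prime spectrum of $\mathcal O(L^*)$. The quotient property persists for cocycle twists of $U(L)$, provided the group generated by the commutation scalars avoids $-1$.

## Introduction

If a noncommutative algebra $A$ quantizes the coordinate ring of an affine variety $V$, one would like to recover $\operatorname{prim}A$, with its Zariski topology, from $V$. Goodearl and Letzter [10] conjectured that, for the usual quantized coordinate rings, $\operatorname{prim}A$ is a topological quotient of $V$ and $\operatorname{spec}A$ is a topological quotient of $\operatorname{spec}\mathcal O(V)$. They proved this for quantum affine spaces and for cocycle twists of commutative graded algebras, under a hypothesis excluding $-1$. Goodearl [9] later proposed that the fibers should generically be the symplectic cores [4] of the semiclassical limit. The model for these conjectures is the Dixmier map of a solvable Lie algebra, whose bicontinuity is a theorem of Mathieu [15]. Jordan [13] obtained the same picture for the Ore extension of a commutative algebra by one arbitrary derivation. In this paper we prove a theorem that, over a field such as $\mathbb C$, contains the results of Goodearl–Letzter, Mathieu and Jordan as special cases.

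To give some detail, let $k$ be an uncountable algebraically closed field of characteristic zero, and let $X$ be an affine variety over $k$, possibly singular or reducible. A Lie algebroid $L$ on $X$ has an enveloping algebra $U$, which quantizes the total space $V=L^*$ of the dual bundle. Examples of such algebras $U$ are enveloping algebras of Lie algebras, crossed products $\mathcal O(X)\#U(\mathfrak g)$ for arbitrary actions by derivations, rings of logarithmic differential operators, and Poisson enveloping algebras of smooth Poisson varieties. Each point $x\in X$ has an isotropy Lie algebra $\mathfrak g_x$. Our only hypothesis is that every $\mathfrak g_x$ is solvable. In the main theorem (4.6), we construct canonical topological quotient maps
$$\operatorname{spec}\mathcal O(V)\to\operatorname{spec}U\qquad\text{and}\qquad V\to\operatorname{prim}U,$$
which identify $\operatorname{spec}U$ with the Poisson prime spectrum of $\mathcal O(V)$, and $\operatorname{prim}U$ with the space of symplectic cores. In (6.6) we obtain topological quotient maps for the cocycle twists of $U$.

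No group action or local finiteness is assumed. There may be infinitely many strata, and the symplectic leaves need not be algebraic. To our knowledge, the cases previously known are Jordan's and those in which $U$ is a quotient of the enveloping algebra of a finite dimensional solvable Lie algebra. Related orbit methods have been developed for Poisson orders [14] and for the Witt and Virasoro algebras [17].

The proof has three steps:

**(I)** We induce ideals from the isotropy algebras. The resulting modules fit into flat families over a projective $X$-variety, which gives continuity of the Dixmier map.

**(II)** We prove a going-up lemma for these families. It controls inclusions between prime ideals supported on different subvarieties of $X$, and is the heart of the argument.

**(III)** We pass to twists, using a compatible system of subgroups of a torus.

Mathieu's theorem is an input, applied to the isotropy algebras; we do not reprove it. The use of limits of polarizations in Step I goes back to Conze and Duflo [6], and the embeddings in Section 3 are relatives of those of Conze [5]. The patching in Step III is that of Goodearl and Letzter. Our results do not cover quantized coordinate rings of semisimple groups, or positive characteristic.

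Section 1 treats Lie algebras. Sections 2 and 3 carry out Step I, and Section 4 contains Step II and the main theorem. Section 5 gives examples, and Section 6 carries out Step III.

Modules are right modules unless otherwise indicated, and primitive means right primitive. A closed subset of an affine Poisson variety is *Poisson* if its ideal is a Poisson ideal. We write $\Sigma^\#$ for the smallest closed Poisson subset containing a set $\Sigma$. Two points $y,y'$ lie in the same *symplectic core* when $\{y\}^\#=\{y'\}^\#$. A surjection $\phi$ is a *topological quotient map* if the closed subsets of its target are exactly those with closed preimage.

## 1. Solvable Lie algebras

In this section $\mathfrak g$ is a finite dimensional solvable Lie algebra over any algebraically closed field of characteristic zero. We recall the Dixmier map in a normalization suited to algebroids, and derive its compatibility with induction.

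**1.1.** A *pair* in $\mathfrak g$ consists of a subalgebra $\mathfrak h$ and a character $\lambda$ of $\mathfrak h$. Set
$$E(\mathfrak h,\lambda)=U(\mathfrak g)\Big/\sum_{\eta\in\mathfrak h}\bigl(\eta-\lambda(\eta)-\tfrac12\operatorname{tr}\operatorname{ad}_{\mathfrak h}\eta\bigr)U(\mathfrak g).$$
A *polarization* of $f\in\mathfrak g^*$ is a subalgebra that is a maximal isotropic subspace for the form $f([-,-])$. Every $f$ has one. Given a polarization $\mathfrak h$, set $J_{\mathfrak g}(f)=\operatorname{ann}E(\mathfrak h,f|_{\mathfrak h})$. For $\Sigma\subseteq\mathfrak g^*$, set $J_{\mathfrak g}(\Sigma)=\bigcap_{f\in\Sigma}J_{\mathfrak g}(f)$.

The principal anti-automorphism of $U(\mathfrak g)$ carries $J_{\mathfrak g}(f)$ to Dixmier's ideal $I(-f-\frac12\operatorname{tr}\operatorname{ad}_{\mathfrak g})$. Also, $\Sigma^\#$ is the closure of the orbit of $\Sigma$ under the adjoint algebraic group. The classical results therefore read as follows.

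**1.2 Theorem** (Dixmier, Conze, Duflo, Rentschler, Mathieu; see [2], [7, Chapters 3 and 6], [15]). *The ideal $J_{\mathfrak g}(f)$ is independent of the polarization, and the ideals $J_{\mathfrak g}(f)$ are exactly the primitive ideals of $U(\mathfrak g)$. Every prime ideal of $U(\mathfrak g)$ is completely prime and is an intersection of primitive ideals. Moreover, $J_{\mathfrak g}(f)\supseteq J_{\mathfrak g}(\Sigma)$ if and only if $f\in\Sigma^\#$.* ∎

**1.3.** Let $\mathfrak a$ be a subalgebra of $\mathfrak g$. For an ideal $I$ of $U(\mathfrak a)$, let $\operatorname{Ind}I$ be the largest ideal of $U(\mathfrak g)$ contained in $IU(\mathfrak g)$. Since $U(\mathfrak g)$ is free over $U(\mathfrak a)$, the annihilator of an induced module $N\otimes_{U(\mathfrak a)}U(\mathfrak g)$ is $\operatorname{Ind}(\operatorname{ann}N)$. Further, $\operatorname{Ind}$ is transitive and commutes with intersections. The next lemma is no doubt familiar to specialists; we derive it from (1.2).

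**Lemma.** *For $f_0\in\mathfrak a^*$, we have $\operatorname{Ind}J_{\mathfrak a}(f_0)=J_{\mathfrak g}(\{f: f|_{\mathfrak a}=f_0\})$. In particular, $\operatorname{ann}E(\mathfrak h,\lambda)=J_{\mathfrak g}(\{f:f|_{\mathfrak h}=\lambda\})$ for every pair $(\mathfrak h,\lambda)$.*

*Proof.* Adding to $\mathfrak a$ the terms of a complete flag of ideals, we reduce to the case where $\mathfrak a$ has codimension one. Let $\mathfrak c$ be the largest ideal of $\mathfrak g$ inside $\mathfrak a$. A one-dimensional ideal of $\mathfrak g/\mathfrak c$ is a complement to $\mathfrak a/\mathfrak c$, and $\mathfrak a/\mathfrak c$ acts faithfully on it. Hence $\mathfrak g$ acts on the affine line by affine vector fields, with $\mathfrak a$ the stabilizer of the origin.

Let $W$ be the $\mathfrak g$-module of affine functions on the line, and let $\varphi\in W^*$ be evaluation at the origin. Set $\mathfrak l=\mathfrak g\ltimes W$ and $\chi=\frac12\operatorname{tr}_W$, a character of $\mathfrak l$ vanishing on $W$. Let $\Sigma$ be the set of $g\in\mathfrak l^*$ such that $g|_W$ is a nonzero multiple of $\varphi$ and $(g+\chi)|_{\mathfrak a}=f_0$.

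Choose a polarization $\mathfrak h\subseteq\mathfrak a$ of $f_0$. Then $\mathfrak h+W$ is a polarization of each $g\in\Sigma$, and the corresponding $\mathfrak l$-module restricts to the $\mathfrak g$-module $E(\mathfrak h,f_0|_{\mathfrak h})$. Thus $I:=\operatorname{Ind}J_{\mathfrak a}(f_0)$ equals $J_{\mathfrak l}(g)\cap U(\mathfrak g)$, and is completely prime. The set $\Sigma$ is stable under scaling of $W$, so $J_{\mathfrak l}(\Sigma)$ is homogeneous for the grading by degree in $W$. Its image in $U(\mathfrak l)/\langle W\rangle=U(\mathfrak g)$ is therefore $I$.

For $f\in\mathfrak g^*$, extended by zero on $W$, the preimage of $J_{\mathfrak g}(f)$ in $U(\mathfrak l)$ is $J_{\mathfrak l}(f-\chi)$. By (1.2), then, $J_{\mathfrak g}(f)\supseteq I$ if and only if $f-\chi\in\Sigma^\#$.

Now $\Sigma$ is stable under the coadjoint action of $\exp W$. So $\Sigma^\#$ is the closure of its orbit under the algebraic group generated by $\operatorname{ad}\mathfrak g$. Letting the scaling tend to zero, we see that $\Sigma^\#\cap W^\perp$ is the Poisson closure of the projection of $\Sigma$ to $\mathfrak g^*$. Thus $J_{\mathfrak g}(f)\supseteq I$ if and only if $f\in\{f':f'|_{\mathfrak a}=f_0\}^\#$. By (1.2), the two ideals in the first statement are intersections of the same primitive ideals. For the second statement, take $\mathfrak a=\mathfrak h$ and $f_0=\lambda$. ∎

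## 2. Lie algebroids

We now define the Dixmier map of a Lie algebroid, and show that every prime ideal is an intersection of its values.

**2.1.** Set $R=\mathcal O(X)$. A *Lie algebroid* on $X$ is a finitely generated projective $R$-module $L$ with a $k$-Lie bracket and an $R$-linear Lie homomorphism $L\to\operatorname{Der}_kR$, the *anchor*, such that $[\xi,r\eta]=r[\xi,\eta]+\xi(r)\eta$. Its enveloping algebra $U$ is generated by the ring $R$ and the left $R$-module $L$, subject to
$$\xi r-r\xi=\xi(r),\qquad \xi\eta-\eta\xi=[\xi,\eta].$$
By Rinehart's PBW theorem [18], $\operatorname{gr}U$ is the symmetric algebra $S=\operatorname{Sym}_RL$. In particular, $U$ is noetherian. The same formulas define a Poisson bracket on $S$. The points of $V=\operatorname{max}S$ are pairs $y=(x,f)$, where $x\in X$ and $f$ is a linear form on $L_x=L/\mathfrak m_xL$.

An *$L$-algebra* is a commutative $R$-algebra $B$ with an $R$-linear action of $L$ by derivations extending the anchor. Then $L_B=B\otimes_RL$ is a Lie algebroid over $B$, with enveloping algebra $U_B=B\otimes_RU$ and symmetric algebra $S_B$. An ideal of $B$ is *invariant* if it is stable under $L$, in which case it generates a two-sided ideal of $U_B$.

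In a noetherian algebra of characteristic zero, a derivation preserving an ideal preserves the primes minimal over it [7, 3.3]. Thus irreducible components, unions and intersections of closed Poisson sets are Poisson, and likewise for invariant sets. It also follows that if $B$ is affine and $P$ is a prime of $U_B$, then $P\cap B$ is an invariant prime. Each $b\in B\setminus P$ is locally ad-nilpotent, so its powers form an Ore set, and $P$ is the contraction of $P[b^{-1}]$.

**2.2.** The *isotropy algebra* at $x$ is $\mathfrak g_x=\ker(L_x\to T_xX)$, with the bracket induced from $L$. **We assume from now on that every $\mathfrak g_x$ is solvable.**

Left multiplication makes $U/\mathfrak m_xU$ a $(U(\mathfrak g_x),U)$-bimodule. By the PBW theorem it is free over $U(\mathfrak g_x)$, on the ordered monomials $\xi^\alpha$ in lifts $\xi_1,\dots,\xi_m$ of a basis of $L_x/\mathfrak g_x$. For a $\mathfrak g_x$-module $N$, put
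$$N{\uparrow}=N\otimes_{U(\mathfrak g_x)}U/\mathfrak m_xU.$$
For an ideal $I$ of $U(\mathfrak g_x)$, let $\operatorname{Ind}_xI$ be the largest ideal of $U$ whose image lies in $I\cdot(U/\mathfrak m_xU)$. By freeness, $\operatorname{ann}N{\uparrow}=\operatorname{Ind}_x(\operatorname{ann}N)$, and $\operatorname{Ind}_x$ commutes with intersections. Define the *Dixmier map* by
$$\psi(x,f)=\operatorname{Ind}_xJ_{\mathfrak g_x}(f|_{\mathfrak g_x}),$$
and set $J(\Sigma)=\bigcap_{y\in\Sigma}\psi(y)$ for $\Sigma\subseteq V$. Note that $\psi(x,f)\cap R\subseteq\mathfrak m_x$. The construction is compatible with automorphisms of $(X,L)$, and with restriction to affine open subsets and to invariant closed subsets of $X$.

A *datum* is a triple $z=(x,\mathfrak h,\lambda)$, where $(\mathfrak h,\lambda)$ is a pair in $\mathfrak g_x$. Set $E(z)=E(\mathfrak h,\lambda){\uparrow}$ and $Y(z)=\{(x,f):f|_{\mathfrak h}=\lambda\}$. We say that $z$ *polarizes* $(x,f)\in Y(z)$ if $\mathfrak h$ is a polarization of $f|_{\mathfrak g_x}$.

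**Lemma.** (a) *$\operatorname{ann}E(z)=J(Y(z))$. If $z$ polarizes $y$, this ideal equals $\psi(y)$.*

(b) *Each $\psi(y)$ is primitive.*

*Proof.* Part (a) follows from (1.3). For (b), it suffices to show that $N{\uparrow}=\bigoplus N\xi^\alpha$ is simple when $N$ is simple. Choose $r_j\in\mathfrak m_x$ with $\xi_i(r_j)(x)=\delta_{ij}$. Modulo terms of lower order, $r_j$ sends $n\xi^\alpha$ to $\alpha_jn\xi^{\alpha-e_j}$. Hence a nonzero submodule meets $N$ nontrivially. It then contains $N$, which generates $N{\uparrow}$. ∎

**2.3 Lemma.** *Let $Y\subseteq V$ be closed and Poisson. The fiber of $Y$ over $x$ is the preimage of a closed Poisson subset of $\mathfrak g_x^*$. If $z$ polarizes a point of $Y$, then $Y(z)\subseteq Y$.*

*Proof.* Consider the Hamiltonian vector fields of elements of $R$, and of elements of $L$ whose anchor vanishes at $x$. They are tangent to $L_x^*$, so they preserve the fiber of $Y$. Those of the first kind are constant fields spanning $\mathfrak g_x^\perp$. Those of the second kind induce the coadjoint action on $\mathfrak g_x^*$. This proves the first statement.

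If $z$ polarizes $(x,f)$ and $(x,f')\in Y(z)$, then $J_{\mathfrak g_x}(f'|_{\mathfrak g_x})\supseteq J_{\mathfrak g_x}(f|_{\mathfrak g_x})$ by (1.3). The second statement now follows from (1.2). ∎

**2.4.** Suppose that $R$ is a domain, and let $\mathfrak g\subseteq L$ be the kernel of the anchor. After inverting a nonzero element of $R$, we can find $r_1,\dots,r_m\in R$ and $\xi_1,\dots,\xi_m\in L$ such that
$$\xi_i(r_j)=\delta_{ij},\qquad L=\mathfrak g\oplus\bigoplus_iR\xi_i.$$
The fibers of $\mathfrak g$ are then the algebras $\mathfrak g_x$, so its generic fiber is solvable. We have $U=\bigoplus U_0\xi^\alpha$, where $U_0$ is the enveloping algebra of the $R$-Lie algebra $\mathfrak g$. Commutation with $r_j$ acts on this decomposition as $\partial/\partial\xi_j$. Consequently
$$I=\bigoplus_\alpha(I\cap U_0)\xi^\alpha\quad\text{for every ideal $I$ of $U$.}\tag{1}$$

**Proposition.** *Every prime ideal $P$ of $U$ is an intersection of ideals $\psi(y)$.*

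*Proof.* Factor out $P\cap R$ and localize as above. The prime radical of $P_0=P\cap U_0$ is stable under $\operatorname{ad}L$. It therefore generates an ideal of $U$ that is nilpotent modulo $P$, and so $P_0$ is semiprime.

The algebra $U_0$ is noetherian and of countable dimension, so it satisfies the Nullstellensatz [16, Section 9.1]. Hence $P_0$ is an intersection of primitive ideals. Each of these contains some $\mathfrak m_x$, and so is the preimage of some $J_{\mathfrak g_x}(f|_{\mathfrak g_x})$. For these points, (1) shows that $P\subseteq\psi(x,f)$, while $\psi(x,f)\cap U_0$ lies in the given primitive ideal. The intersection of these ideals $\psi(x,f)$ thus meets $U_0$ in $P_0$, and equals $P$ by (1). ∎

## 3. Families of data

The modules $E(z)$ and the affine spaces $Y(z)$ vary in flat families with the same parameter space. This section uses those families to prove that $\psi$ is continuous.

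**3.1.** Let $B$ be a reduced $L$-algebra. The space $B\oplus L_B$ is a Lie algebra under the commutator of $U_B$, which agrees on it with the Poisson bracket of $S_B$. A *family* over $B$ is a $B$-module direct summand $\mathcal H$ of $B\oplus L_B$ such that
$$[L,\mathcal H]\subseteq\mathcal H\qquad\text{and}\qquad[\mathcal H,B]=0.$$
Then $[b\xi,\eta]=b[\xi,\eta]$ for $\eta\in\mathcal H$, so $\mathcal H$ is both an $L_B$-module and a Lie algebra over $B$.

Put $\tau(\eta)=\frac12\operatorname{tr}(\operatorname{ad}\eta|_{\mathcal H})\in B$. In a local basis, $\operatorname{ad}\xi$ is the derivation $\xi$ plus a matrix, whence $\tau([\xi,\eta])=\xi(\tau(\eta))$. Therefore $\mathcal H^\tau=\{\eta-\tau(\eta):\eta\in\mathcal H\}$ also satisfies the two displayed conditions. We obtain an algebra and a Poisson algebra
$$D_B=U_B/\mathcal H^\tau U_B,\qquad O_B=S_B/\mathcal HS_B.$$

Call the family *admissible* if none of its fibers contains $1$. If $B$ is affine, the fiber of an admissible family at a closed point over $x$ is $\{\eta-\lambda(\eta):\eta\in\mathfrak h\}$ for a unique datum $(x,\mathfrak h,\lambda)$. We use the same letter $z$ for the point and the datum.

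**Lemma.** *Let $\mathcal H$ be admissible.*

(a) *$D_B$ and $O_B$ are locally free left $B$-modules. If $B$ is a domain, then $D_B$ is filtered so that $\operatorname{gr}D_B$ is a commutative domain.*

(b) *If $B$ is affine, the fibers of $D_B$ and $O_B$ at $z$ are $E(z)$ and $\mathcal O(Y(z))$, and*
$$\ker(U\to D_B)=\bigcap_z\operatorname{ann}E(z).$$

*Proof.* Locally, complete the image of $\mathcal H$ in $L_B$ to a basis. Apply the PBW theorem with the elements of $\mathcal H^\tau$ placed first. It shows that the ordered monomials in the remaining basis elements form a basis of $D_B$. This gives (a).

Next, $U_B/\mathfrak m_zU_B=U/\mathfrak m_xU$, and $\mathcal H^\tau$ specializes to the elements $\eta-\lambda(\eta)-\frac12\operatorname{tr}\operatorname{ad}_{\mathfrak h}\eta$. Thus $D_B/\mathfrak m_zD_B=E(z)$, and the fiber of $O_B$ is computed in the same way. The formula for the kernel follows because $\bigcap_z\mathfrak m_zD_B=0$. ∎

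**3.2.** Let $\mathcal Z$ be the variety of pairs $(x,\mathfrak k)$, where $\mathfrak k$ is a Lie subalgebra of $k\oplus\mathfrak g_x$. It is closed in the disjoint union of the Grassmann bundles of $R\oplus L$, and so is projective over $X$. The open subset $\mathcal Z^\circ$ on which $1\notin\mathfrak k$ is the set of all data.

For $\xi\in L$, the map $1+\epsilon\operatorname{ad}\xi$ is an automorphism of the algebroid over $k[\epsilon]/(\epsilon^2)$. It induces a vector field $\xi^\sharp$ on the Grassmann bundles, which preserves the tautological bundle and is tangent to $\mathcal Z$. The difference $\operatorname{ad}(r\xi)-r\operatorname{ad}\xi$ is the $R$-linear map $\eta\mapsto-[\eta,r]\xi$, which kills $k\oplus\mathfrak g_x$. Hence $\xi\mapsto\xi^\sharp$ is $R$-linear on $\mathcal Z$. If the image of $\xi$ in $L_x$ lies in the projection of $\mathfrak k$, then $\xi^\sharp$ vanishes at $(x,\mathfrak k)$, because $\mathfrak k$ is a subalgebra.

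Consequently, the tautological bundle is a family over every affine open subset of an invariant closed subvariety of $\mathcal Z$.

Let $Z\subseteq\mathcal Z$ be closed, irreducible and invariant, with $Z^\circ=Z\cap\mathcal Z^\circ$ nonempty. Set $Y(Z)=\bigcup_{z\in Z^\circ}Y(z)$.

**Lemma.** *$Y(Z)$ is closed, irreducible and Poisson. For each nonempty affine open subset $\operatorname{spec}B$ of $Z^\circ$,*
$$J(Y(Z))=\ker(U\to D_B).$$

*Proof.* Regard the elements of $\mathfrak k$ as affine functions on $L_x^*$. The points of $Z\times_XV$ at which they all vanish form a closed set. This set is an affine bundle over $Z^\circ$, and has no points over $Z\setminus Z^\circ$. Its image $Y(Z)$ is therefore irreducible, and is closed because $Z$ is projective over $X$. The ideal of $Y(Z)$ is the kernel of the Poisson homomorphism $S\to O_B$.

By (3.1a), $D_B$ embeds in $D_{k(Z)}$, so $\ker(U\to D_B)$ is independent of $B$. The formula now follows from (3.1b) and (2.2a). ∎

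**3.3 Proposition.** (a) *For each ideal $I$ of $U$, the set $\mathcal V(I)=\{y\in V:\psi(y)\supseteq I\}$ is closed and Poisson.*

(b) *Each irreducible closed Poisson subset $Y$ of $V$ equals $Y(Z)$ for some $Z$ as in* (3.2). *In particular, $J(Y)$ is completely prime.*

*Proof.* (a) Let $Z(I)$ be the set of $z\in\mathcal Z^\circ$ such that $I$ annihilates $E(z)$. On a small affine open subset $\operatorname{spec}B$, choose a $B$-basis $(e_i)$ of $D_B$. Let $\mathfrak b$ be the ideal generated by the coefficients of the images of elements of $I$. By (3.1b), $\mathfrak b$ defines $Z(I)$. Since $I$ is stable under $\operatorname{ad}\xi$ and
$$\Bigl[\xi,\sum b_ie_i\Bigr]=\sum\xi(b_i)e_i+\sum b_i[\xi,e_i],$$
the ideal $\mathfrak b$ is invariant. So $Z(I)$ is closed and invariant in $\mathcal Z^\circ$.

Every point of $V$ is polarized by some datum. By (2.2a), therefore, $\mathcal V(I)=\bigcup_{z\in Z(I)}Y(z)$. This is the finite union of the sets $Y(Z_i)$, where the $Z_i$ are the closures of the components of $Z(I)$. Now apply (3.2).

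(b) Apply the same argument to the ideal of $Y$ and the modules $O_B$. It shows that $\{z\in\mathcal Z^\circ:Y(z)\subseteq Y\}$ is closed and invariant. By (2.3), $Y$ is the union of the corresponding sets $Y(z)$. It is thus a finite union of sets $Y(Z_i)$, and so equals one of them. ∎

## 4. Inclusions of prime ideals

It remains to prove that $\mathcal V(J(Y))=Y$ for closed Poisson sets $Y$. Over the generic point of $X$, this reduces to Mathieu's theorem. Along proper subvarieties of $X$, it requires the going-up lemma (4.3).

In (4.1)–(4.3), assume that $R$ is a domain, with fraction field $F$.

**4.1 Lemma.** *Let $Y,Y'$ be irreducible closed Poisson subsets of $V$ that dominate $X$. If $J(Y)\subseteq J(Y')$, then $Y'\subseteq Y$.*

*Proof.* Let $\Omega$ be an algebraic closure of $F$. Let $\mathfrak g_F$ be the generic isotropy algebra, and set $\mathfrak g_\Omega=\Omega\otimes_F\mathfrak g_F$. Write $Y=Y(Z)$, and choose $B$ as in (3.2). The closed points $z$ of the reduced algebra $B_\Omega=B\otimes_R\Omega$ give pairs $(\mathfrak h_z,\lambda_z)$ in $\mathfrak g_\Omega$. Let $\Sigma\subseteq\mathfrak g_\Omega^*$ be the set of all extensions of the forms $\lambda_z$.

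Put $B_F=B\otimes_RF$ and $P_0=(F\otimes_RJ(Y))\cap U(\mathfrak g_F)$. By (3.2) and the PBW theorem, $P_0$ is the kernel of
$$U(\mathfrak g_F)\longrightarrow\bigl(B_F\otimes_FU(\mathfrak g_F)\bigr)\big/\mathcal H^\tau\bigl(B_F\otimes_FU(\mathfrak g_F)\bigr).$$
After extension of scalars to $\Omega$, the target is a locally free $B_\Omega$-module with fibers $E(\mathfrak h_z,\lambda_z)$. Since $\Omega\otimes P_0$ is a two-sided ideal, it is the intersection of the annihilators of these fibers. By (1.3), $\Omega\otimes P_0=J_{\mathfrak g_\Omega}(\Sigma)$.

Define $\Sigma'$ from $Y'$ in the same way. Then $J_{\mathfrak g_\Omega}(\Sigma)\subseteq J_{\mathfrak g_\Omega}(\Sigma')$, and so $\Sigma'\subseteq\Sigma^\#$ by (1.2). As in (2.3), the geometric generic fiber of $Y$ is the preimage of a closed Poisson subset of $\mathfrak g_\Omega^*$, and this subset contains $\Sigma$. That fiber therefore contains the preimage of $\Sigma'$, which has dense image in $Y'$. ∎

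**4.2.** We wish to use a homogeneous coordinate ring of $Z$. The Plücker ring is unsuitable, because $\mathcal H$ acts nontrivially on it. Solvability allows us to correct this.

**Lemma.** *Let $Z$ be as in* (3.2), *dominating $X$, and set $K=k(Z)$. The action of $L$ on $K$ extends to a homogeneous action on a polynomial ring $K[t]$ such that $[\mathcal H,t]=0$. Moreover, there is a nonzero finitely generated $L$-stable $R$-submodule $\mathcal C_1\subseteq Kt$ such that the ring $\mathcal C=R[\mathcal C_1]$ admits a birational morphism $\operatorname{Proj}\mathcal C\to Z$ inducing the identity on $K$.*

*Proof.* Let $d$ be the rank of $\mathcal H$, and set $\ell=(\bigwedge^d\mathcal H_K)^*$. This is an $L_K$-module of dimension one over $K$. Each $\eta\in\mathcal H_K$ acts on it, through its image in $L_K$, by a scalar $\chi_0(\eta)\in K$. The Plücker coordinates span a finitely generated $L$-stable $R$-submodule $M\subseteq\ell$.

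Let $R'$ be the integral closure of $R$ in $K$. Its fraction field $F'$ is the algebraic closure of $F$ in $K$. The ring $R'$ is finite over $R$, and is the ring of global functions on the normalization of $Z$. Vector fields lift to the normalization [19], so $R'$ is $L$-stable.

The solvable Lie algebra $\mathfrak g'=F'\otimes_F\mathfrak g_F$ acts $F'$-linearly on the finite dimensional space $F'M$. Let $W\subseteq F'M$ be the subspace killed by $[\mathfrak g',\mathfrak g']$. It is $L$-stable, and its dimension $r$ is positive by Lie's theorem.

The image of $\mathcal H_K$ in $L_K$ lies in $K\otimes_{F'}\mathfrak g'$. Each weight of $\mathfrak g'$ on $W\otimes_{F'}\overline{F'}$ has an eigenvector. This eigenvector lies in $\ell\otimes_{F'}\overline{F'}$, a line over the field $K\otimes_{F'}\overline{F'}$. The linear extension of the weight therefore agrees with $\chi_0$ on $\mathcal H_K$. Hence $\operatorname{tr}_W$ agrees with $r\chi_0$ there, and so $\mathcal H_K$ kills the $K$-line
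$$\ell'=\ell^{\otimes r}\otimes_{F'}\bigl(\textstyle\bigwedge^rW\bigr)^*.$$
Take $K[t]=\bigoplus_{n\ge0}\ell'^{\otimes n}$.

The module $N=\operatorname{Hom}_{R'}(\bigwedge^r(R'M\cap W),R')$ is a nonzero finitely generated $L$-stable submodule of $(\bigwedge^rW)^*$. Put $\mathcal C_1=M^rN$. It is spanned by elements $b=m^r\nu$, with $m\in M$ and $\nu\in N$. For such $b\neq0$, the ring $\mathcal C[b^{-1}]_0\subseteq K$ contains all the ratios $m'/m$ with $m'\in M$. These inclusions define the required morphism. ∎

**4.3 Lemma.** *Let $Y$ be an irreducible closed Poisson subset of $V$ that dominates $X$. Let $P'\supseteq J(Y)$ be a prime ideal of $U$, and set $\mathfrak p=P'\cap R$. If $Y_1$ is the set of points of $Y$ lying over the zero set of $\mathfrak p$, then $P'\supseteq J(Y_1)$.*

*Proof.* Write $Y=Y(Z)$, and take $K[t]$ and $\mathcal C$ from (4.2). Adjoin a variable $u$ killed by $L$. Then $\mathcal H$ extends to an admissible family over $K[t^{\pm1},u^{\pm1}]$, and the corresponding algebra $D$ is a domain by (3.1a).

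Form the affine $L$-algebra $\mathcal C^+=\mathcal C[\mathfrak pu,u^{-1}]$, and let $\mathcal R$ be the image of $U_{\mathcal C^+}$ in $D$. This is a noetherian domain, bigraded by the degrees in $t$ and $u$. Its component of degree $(0,0)$ is $U/J(Y)$. For $j\ne0$, the product $\mathcal R_{0,j}\mathcal R_{0,-j}$ lies in $\mathfrak p\mathcal R_{0,0}$. Hence
$$\mathfrak P'=P'/J(Y)\ \oplus\bigoplus_{(n,j)\neq(0,0)}\mathcal R_{n,j}$$
is an ideal, and it is prime because $\mathcal R/\mathfrak P'=U/P'$.

Choose a prime $\mathfrak P\subseteq\mathfrak P'$ minimal over the central element $u^{-1}$. It is homogeneous, and it contains $\mathfrak p=(\mathfrak pu)u^{-1}$. By the principal ideal theorem [16, 4.1.11], it has height at most one.

The ideal $\mathcal C_1\mathcal R$, consisting of the terms of positive $t$-degree, is nonzero and completely prime. It does not contain $u^{-1}$. The bound on the height therefore shows that $\mathfrak P$ cannot contain it. Thus the invariant homogeneous prime $\mathfrak P\cap\mathcal C$ defines a point of $\operatorname{Proj}\mathcal C$.

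Let $b\in\mathcal C\setminus\mathfrak P$ be homogeneous of positive degree. Set $B=\mathcal C[b^{-1}]_0$, and let $\mathfrak q\subset B$ be the prime corresponding to our point. The tautological bundle pulls back to a family $\mathcal H$ over $B$. The natural homomorphism
$$U_B\longrightarrow\mathcal R[b^{-1}]/\mathfrak P[b^{-1}]\tag{2}$$
kills $\mathfrak q$ and $\mathcal H^\tau$. By (2.1), its target is nonzero, and an element of $U$ in its kernel has image in $\mathfrak P$, and so lies in $P'$.

Suppose that the fiber of $\mathcal H$ at $\mathfrak q$ contains $1$. Then some $\eta\in\mathcal H$ is congruent to $1$ modulo $\mathfrak q$, and consequently $\tau(\eta)\in\mathfrak q$. The map (2) then kills $1$, which is impossible. We may therefore choose $b$ so that $\operatorname{spec}B$ maps into $Z^\circ$.

Now (2) factors through $D_{B/\mathfrak q}$, and (3.1b) gives
$$P'\supseteq\ker(U\to D_{B/\mathfrak q})=\bigcap_z\operatorname{ann}E(z),$$
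where $z$ runs over the closed points of $B/\mathfrak q$. Each of these data belongs to $Z^\circ$ and lies over a zero of $\mathfrak p$. So $Y(z)\subseteq Y_1$, and (2.2a) completes the proof. ∎

**4.4 Proposition.** *For arbitrary $X$, we have $\mathcal V(J(Y))=Y$ for every closed Poisson subset $Y$ of $V$.*

*Proof.* We use noetherian induction on $Y$. Let $\psi(y')\supseteq J(Y)$; we must show that $y'\in Y$. Since $\psi(y')$ is prime, we may assume that $Y$ is irreducible. The ideal of the image of $Y$ in $X$ is invariant and is contained in $J(Y)$. After factoring it out, we may assume that $R$ is a domain and that $Y$ dominates $X$.

If $\mathfrak p=\psi(y')\cap R$ is nonzero, then the set $Y_1$ of (4.3) is a proper closed Poisson subset of $Y$, and $\psi(y')\supseteq J(Y_1)$. By induction, $y'\in Y_1$.

Suppose that $\mathfrak p=0$, and put $Y'=\{y'\}^\#$. This set is irreducible, and $J(Y')=\psi(y')$ by (3.3a). It dominates $X$, because $J(Y')\cap R=0$. Thus $Y'\subseteq Y$ by (4.1). ∎

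**4.5.** Let $A$ be a prime noetherian $k$-algebra of countable dimension. Call $A$ *rational* if the center of its Goldie quotient ring is $k$. If $A$ is primitive, it is rational, since that center embeds in the endomorphism ring of a faithful simple module. We need the following known fact (cf. [12]).

**Lemma.** *If $A$ is rational, there is a countable set of nonzero elements of $A$ that meets every nonzero ideal.*

*Proof.* Let $a_1,a_2,\dots$ be a basis of $A$. By [8, Theorem 3.1], for $i\le n$ there is an operator of the form $a\mapsto\sum_sp_saq_s$ which sends $a_i$ to a nonzero element $b_{in}$ and kills the other $a_j$ with $j\le n$. Every nonzero ideal contains some $b_{in}$. ∎

We can now state the main theorem.

**4.6 Theorem.** *Let $k$ be an uncountable algebraically closed field of characteristic zero. Let $L$ be a Lie algebroid on an affine $k$-variety $X$, all of whose isotropy Lie algebras are solvable. Let $U$ be its enveloping algebra, and set $V=L^*$ and $S=\mathcal O(V)$.*

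(a) *The map $Y\mapsto J(Y)$ is an inclusion-reversing bijection from the closed Poisson subsets of $V$ onto the semiprime ideals of $U$. It induces a homeomorphism from the Poisson prime spectrum of $S$ onto $\operatorname{spec}U$. Every prime ideal of $U$ is completely prime.*

(b) *There are topological quotient maps*
$$\operatorname{spec}S\to\operatorname{spec}U\qquad\text{and}\qquad\psi:V\to\operatorname{prim}U,$$
*equivariant under all automorphisms of $(X,L)$. The fibers of $\psi$ are the symplectic cores of $V$.*

*Proof.* (a) By (2.4), $J(\mathcal V(I))=I$ for each semiprime ideal $I$. Together with (3.3a) and (4.4), this shows that $J$ and $\mathcal V$ are mutually inverse. They match the closed subsets of the two spectra. By (3.3b), irreducible sets correspond to prime ideals, and these are completely prime.

(b) Send a prime of $S$ to the largest Poisson ideal inside it. This is a topological quotient map onto the Poisson prime spectrum, by [10, 1.7]. Composing with (a) gives the first map.

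By (2.2b) and (3.3a), $\psi$ is a continuous map to $\operatorname{prim}U$. Since $\psi(y)=J(\{y\}^\#)$, its fibers are the symplectic cores.

Let $P$ be primitive. By (4.5), the points $y\in\mathcal V(P)$ with $\psi(y)\ne P$ lie in a countable union of proper closed subsets of the irreducible variety $\mathcal V(P)$. As $k$ is uncountable, $\psi^{-1}(P)$ is dense in $\mathcal V(P)$. In particular, $\psi$ is surjective.

Finally, let $Y=\psi^{-1}(W)$ be closed. By density, $Y$ is the union of the Poisson sets $\mathcal V(P)$ for $P\in W$, so it is Poisson. Hence $Y=\mathcal V(J(Y))$, and $W$ is the set of primitive ideals containing $J(Y)$. ∎

## 5. Some examples

We list several classes of algebras covered by (4.6), and work out one spectrum in full.

**5.1.** Let a finite dimensional Lie algebra $\mathfrak g$ act on $R$ by arbitrary derivations, and take $L=R\otimes\mathfrak g$. Then $U=R\#U(\mathfrak g)$ and $V=X\times\mathfrak g^*$, and the isotropy algebras are the stabilizers of points. The theorem applies whenever $\mathfrak g$ is solvable. When $X$ is a point we recover (1.2), and when $\dim\mathfrak g=1$ we recover Jordan's theorem [13] for affine algebras. The theorem also applies to many non-solvable $\mathfrak g$, for instance to every action of $\mathfrak{sl}_2$ without fixed points.

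**5.2.** The hypothesis is automatic when $L$ has rank at most two. This covers the logarithmic differential operators along any reduced plane curve. For the cusp $p=y^2-x^3$, the algebroid has basis
$$\varepsilon=2x\partial_x+3y\partial_y,\qquad\delta=2y\partial_x+3x^2\partial_y,\qquad[\varepsilon,\delta]=\delta,$$
and $\delta$ is not locally finite.

Off the cusp, $V=k^4$ is symplectic. On the smooth part of the cusp, with parameter $t=y/x$, the leaves are the level sets of $\delta/t-\varepsilon$. In the coordinates $(x,y,\varepsilon,\delta)$, their closures are
$$Y_a=\{(t^2,t^3,e,t(e+a)):t,e\in k\}\qquad(a\in k).$$
The fiber over the origin is the dual of the two-dimensional nonabelian Lie algebra, and each $Y_a$ meets it in the line $\delta=0$.

Put $P_a=J(Y_a)$. By (4.6), the primes of $U$ are the ideals in the chains
$$0\subset\langle p\rangle\subset P_a\subset\langle x,y,\delta\rangle\subset\langle x,y,\delta,\varepsilon-b\rangle,\qquad\langle p\rangle\subset\langle x,y\rangle\subset\langle x,y,\delta\rangle,$$
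for $a,b\in k$, and these chains generate all the inclusions. In particular, $P_a\not\subseteq\langle x,y\rangle$, although the origin lies on the cusp.

**5.3.** If $X$ is a smooth Poisson variety, then $\Omega^1_X$ is a Lie algebroid whose enveloping algebra is the Poisson enveloping algebra of $\mathcal O(X)$. Its isotropy algebras are the conormal Lie algebras of the symplectic leaves. When these are solvable, the primitive spectrum of the Poisson enveloping algebra is a topological quotient of the tangent bundle $TX$. This applies to all smooth affine Poisson surfaces. It also applies to semisimple groups with the standard Poisson structure, since the dual Lie algebra is then solvable.

**5.4.** Solvability cannot be dropped from (4.6). The algebra $U(\mathfrak{sl}_2)$ has infinitely many primes of height two, while the Poisson prime spectrum of $S(\mathfrak{sl}_2)$ has only one.

## 6. Twists

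We conclude by extending the quotient maps to cocycle twists of $U$. The groups used for patching are those of [10, Section 4]. The additional work concerns primitive ideals, which in our setting need not be locally closed.

**6.1.** Keep the hypotheses of (4.6). Suppose that $R$ and $L$ are graded by a free abelian group $\Gamma$ of finite rank, compatibly with all the operations. The torus $T=\operatorname{Hom}(\Gamma,k^\times)$ then acts on $U$ and on $V$. Given a 2-cocycle $c:\Gamma\times\Gamma\to k^\times$, let $A$ be the vector space $U$ with the product
$$a*b=c(\alpha,\beta)ab\qquad(a\in U_\alpha,\ b\in U_\beta).$$
It is noetherian, since $\operatorname{gr}A$ is a quotient of a quantum affine space.

Set $\sigma(\alpha,\beta)=c(\alpha,\beta)c(\beta,\alpha)^{-1}$, and assume that $-1$ is not in the group generated by the values of $\sigma$. By [1] and [10, 4.2], we may replace $c$ by a cohomologous cocycle so that $c$ is an alternating bicharacter, $c^2=\sigma$, and $c(\alpha,\beta)=1$ whenever $\sigma(\alpha,\beta)=1$.

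**6.2 Lemma.** *Let $P\in\operatorname{spec}U$. If $a,b$ are nonzero elements of $\operatorname{Fract}(U/P)$ and $ab=sba$ with $s\in k$, then $s=1$.*

*Proof.* By (4.6) and (3.2), $U/P$ embeds in some $D_B$. By (3.1a), the filtration of $D_B$ extends to its quotient division ring, with commutative associated graded domain. Compare the leading terms of $ab$ and $ba$. ∎

**6.3.** Fix homogeneous generators $u_1,\dots,u_n$ of $U$. The *type* of an ideal is the set $w$ of indices $i$ such that the ideal contains $u_i$. Let $\Gamma_w$ be the group generated by the degrees of the $u_i$ with $i\notin w$. Let $\Gamma_w^0$ be the radical of $\sigma|_{\Gamma_w}$, and let $G_w\subseteq T$ be the annihilator of $\Gamma_w^0$. For a prime $P$ of $U$ of type $w$, set
$$\theta(P)=(P:G_w)=\bigcap_{g\in G_w}g(P).$$

**Proposition.** (a) *The prime ideals of $A$ are exactly the subspaces $\theta(P)$.*

(b) *If $Q\in\operatorname{spec}A$ and $P\in\operatorname{spec}U$, then $Q\subseteq P$ if and only if $Q\subseteq\theta(P)$.*

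(c) *$\theta:\operatorname{spec}U\to\operatorname{spec}A$ is a topological quotient map.*

*Proof.* (a) Let $Q$ be a prime of $A$ of type $w$. Homogeneous ideals of $A$ and $U$ coincide, as do their products. Hence $(Q:T)$ is a graded-prime ideal of $U$, and so is a prime ideal of $U$.

Invert the nonzero homogeneous elements of $A/(Q:T)$. By the stratification theorem [11], [3, II.2.13], $Q$ is the contraction of an ideal generated by central elements of this localization. If $a$ is a homogeneous central element of degree $\alpha$, then in the untwisted product $ab=\sigma(\beta,\alpha)ba$ for all $b$ of degree $\beta$. By (6.2), $\alpha\in\Gamma_w^0$. Thus $G_w$ fixes the center, and $Q$ is $G_w$-stable.

By [10, 1.10], it follows that the primes of $A$ of type $w$ are exactly its $G_w$-prime ideals of type $w$. Modulo $\langle u_i:i\in w\rangle$, the $G_w$-stable ideals are the ideals homogeneous for $\Gamma_w/\Gamma_w^0$. The cocycle $c$ descends to this group, so these ideals and their products are the same in $A$ and in $U$. Finally, by [10, 1.10] again, the $G_w$-prime ideals of $U$ of type $w$ are the ideals $\theta(P)$ with $P$ of type $w$.

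(b) Suppose that $Q\subseteq P$, with types $v\subseteq w$. Since $\Gamma_v^0\cap\Gamma_w\subseteq\Gamma_w^0$ and $k^\times$ is divisible, each element of $G_w$ agrees on $\Gamma_w$ with an element of $G_v$. The two elements act in the same way on $U/\langle u_i:i\in w\rangle$. Hence $Q\subseteq(P:G_v)\subseteq(P:G_w)$. The converse is clear.

(c) Any intersection of primes of $A$ is a finite intersection of primes of $A$. So (b) shows that $\theta(P)$ is the largest such intersection inside $P$. If $P$ is a prime of $U$ minimal over $Q\in\operatorname{spec}A$, then $\theta(P)=Q$ by [10, 1.10]. These are the two hypotheses of [10, 1.7], which states that such a map is a topological quotient map. The topology used there is that of $\operatorname{spec}A$, since in both cases a closed set consists of the ideals containing a given subset. ∎

**6.4 Lemma.** *For each $P\in\operatorname{spec}U$, there is a commutative subalgebra $C_P$ of $U/P$ that meets every nonzero ideal nontrivially. These subalgebras are compatible with the action of $T$.*

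*Proof.* We may assume that $P\cap R=0$. In the notation of (4.1), let $\overline U_0$ be the image of $U(\mathfrak g_F)$ in $F\otimes_RU/P$. Then $\Omega\otimes_F\overline U_0$ is a semiprime quotient of $U(\mathfrak g_\Omega)$. Let $C$ be the span of its $\operatorname{ad}\mathfrak g_\Omega$-eigenvectors, and set $C_P=C\cap(U/P)$.

By (1), each nonzero ideal of $U/P$ gives a nonzero ideal of $\overline U_0$. Lie's theorem, Galois descent and clearing of denominators then produce a nonzero element of $C_P$ in the original ideal.

Commutativity may be checked in a prime quotient of $U(\mathfrak g_\Omega)$. There, conjugation by a nonzero eigenvector $a$ is induced by a shift $\xi\mapsto\xi+\lambda(\xi)$, and so is locally unipotent. It sends another eigenvector $b$ to an eigenvector of the same weight, that is, to $sb$ with $s$ central in the quotient division ring. Local unipotence forces $s=1$. ∎

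**6.5.** Set $\Psi=\theta\circ\psi:V\to\operatorname{spec}A$.

**Proposition.** *For $Q\in\operatorname{spec}A$, the following are equivalent:* (i) *$Q$ is primitive;* (ii) *$A/Q$ is rational;* (iii) *$Q=\Psi(y)$ for some $y\in V$. When they hold, $\Psi^{-1}(Q)$ is dense in $\mathcal V(Q)$.*

*Proof.* We noted (i)⇒(ii) in (4.5).

(ii)⇒(iii). By (6.3b), $\mathcal V(Q)=\{y:\Psi(y)\supseteq Q\}$. Choose elements $a_n\in A\setminus Q$ as in (4.5). The closed set $\{y:a_n\in\Psi(y)\}$ contains no component $Y$ of $\mathcal V(Q)$, because
$$\bigcap_{y\in Y}\Psi(y)\subseteq\theta(J(Y))=Q.$$
The points of $\mathcal V(Q)$ outside these countably many closed sets are therefore dense, and they map to $Q$.

For the remaining implications, write $Q=\theta(P)$ with $P$ of type $w$. Grade $U/Q$ by $\overline\Gamma=\Gamma_w/\Gamma_w^0$. Its nonzero homogeneous elements have nonzero image in each of the domains $U/g(P)$, so they are regular. Inverting them gives a graded division ring $\mathcal F$, whose twist $\mathcal F^c$ is a localization of $A/Q$. The natural map $\mathcal F\to\operatorname{Fract}(U/P)$ is injective on homogeneous components.

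By (6.2), the center of $\mathcal F^c$ lies in degree zero. It is therefore a field, is central in $\mathcal F$, and embeds in the center of $\operatorname{Fract}(U/P)$. Every nonzero ideal of a graded division ring contains a nonzero central element: take an element of minimal support whose degree zero component is $1$. Hence $\mathcal F^c$ is simple.

(iii)⇒(ii). Take $P=\psi(y)$. Since $U/P$ is rational, the center of the simple ring $\mathcal F^c$ is $k$. Thus $A/Q$ is rational.

(ii)⇒(i). Let $C$ consist of the elements of $U/Q$ whose image lies in $C_{P_i}$ for every prime $P_i$ minimal over $Q$. It is a reduced commutative graded subalgebra. It meets each nonzero ideal of $U/Q$ nontrivially, by (6.4) applied after multiplying that ideal by all but one of the $P_i$.

Choose degrees $\beta_1,\dots,\beta_m$ occurring in $C$ which generate the same group as all its degrees, and put $\alpha=\sum\beta_i$. Each nonzero homogeneous element of $C$ then has a nonzero multiple in
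$$C'=\bigoplus_{\beta\in\mathbb Z\alpha}C_\beta.$$
Since $c(\alpha,\alpha)=1$, the ring $C'$ is also a commutative subalgebra of $A/Q$. Since $\mathcal F^c$ is simple, each nonzero ideal of $A/Q$ contains a nonzero homogeneous ideal, and hence a nonzero homogeneous element of $C'$. By (4.5), there are therefore regular elements $b_1,b_2,\dots\in C'$ such that every nonzero ideal of $A/Q$ contains one of them.

Let $K_0$ be the field obtained by localizing $C'$ at a minimal prime. Choose a $K_0$-linear map $\varphi:K_0\otimes_{C'}A/Q\to K_0$ with $\varphi(1)=1$. The subalgebra of $K_0$ generated by $\varphi(A/Q)$ and the $b_n^{-1}$ has countable dimension, so it admits a homomorphism $\chi$ to $k$.

The functional $\chi\varphi$ vanishes on the right ideal generated by the elements $e-\chi(e)$, for $e\in C'$. That right ideal is therefore proper. Hence some simple $A/Q$-module has a nonzero vector on which $C'$ acts by $\chi$. No $b_n$ annihilates this vector, so the module is faithful. ∎

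**6.6 Theorem.** *Let $k$, $L$, $U$ and $V$ be as in* (4.6), *with $L$ graded as in* (6.1). *Let $A$ be the twist of $U$ by a 2-cocycle $c$, and assume that $-1$ is not in the group generated by the scalars $c(\alpha,\beta)c(\beta,\alpha)^{-1}$. Then there are $T$-equivariant topological quotient maps*
$$\operatorname{spec}\mathcal O(V)\to\operatorname{spec}A\qquad\text{and}\qquad\Psi:V\to\operatorname{prim}A.$$
*Two points $y,y'$ have the same image under $\Psi$ exactly when $\psi(y)$ and $\psi(y')$ have the same type $w$ and $(G_wy)^\#=(G_wy')^\#$.*

*Proof.* The first map is the composite of the quotient maps in (4.6b) and (6.3c). The map $\Psi$ is continuous, and its image is $\operatorname{prim}A$ by (6.5). Both maps are equivariant because $T$ is abelian. The description of the fibers follows from (4.6a), since $\Psi(y)=J((G_wy)^\#)$.

Suppose that $Y=\Psi^{-1}(W)$ is closed. By the density statement in (6.5), $Y=\bigcup_{Q\in W}\mathcal V(Q)$. Thus $Y$ is Poisson, and $J(Y)=\bigcap_{Q\in W}Q$ is a semiprime ideal of $A$. By (6.3b) and (4.4), $\Psi(y)\supseteq J(Y)$ if and only if $y\in Y$. Hence $W$ is closed. ∎

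**6.7 Remark.** Taking $L=0$ in (6.6) recovers, over our field $k$, the quotient maps of [10, 4.11 and 6.3] for quantum affine spaces and for twists of commutative algebras. Taking $X$ to be a point gives the corresponding result for all such twists of enveloping algebras of graded solvable Lie algebras.
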